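\documentclass[aps,pre,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Critical Behavior of Active Brownian Particles in an Alignment Field:\\ A New Universality Class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Repulsive active Brownian particles separate into a gas and a liquid, and a field that aligns their propulsion directions shifts the critical point. Simulations have suggested that the field leaves the universality class unchanged. An exact conservation law and a two-loop renormalization-group calculation show instead that it selects a new class. Because the pair forces are reciprocal, the drift velocity is independent of the density, which excludes the class of uniformly driven lattice gases. The critical theory is that of the randomly driven lattice gas, or uniaxial dipolar ferromagnet, extended by one dispersive term. In $d=3-\epsilon$ dimensions, this term destabilizes the dipolar fixed point, but it cannot grow without bound. The flow ends at a fixed point with finite dispersion, where reflection symmetry is not restored. The correlation-length exponents along and across the field have a ratio close to two and obey $2\beta+\nu_\parallel=(d+1)\nu_\perp$. The exponent for the crossover from Ising behavior in weak fields is obtained in closed form at two loops.
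\end{abstract}

\maketitle

\section{Introduction}

Swimming bacteria, phoretic colloids, and other self-propelled agents form collective states that no free energy describes. A basic example is motility-induced phase separation (MIPS), in which active Brownian particles (ABPs) condense although they only repel each other \cite{CatesTailleur,CatesNardini}. The coexistence region ends in a critical point. Whether this point belongs to the Ising class has been debated for isotropic systems \cite{Siebert,Partridge,Dittrich}, and the classification of critical points far from equilibrium remains an active field \cite{JentschLee}.

For a conserved density with one preferred axis, two classes are well established. In uniformly driven lattice gases, the current depends nonlinearly on the density. The upper critical dimension is $d_c=5$, and in two dimensions $\beta=1/2$ and $\nu_\parallel/\nu_\perp=3$ \cite{JanssenSchmittmann,LeungCardy}. In randomly driven lattice gases, the two directions along the axis are equivalent and there is no current. Then $d_c=3$, and the fixed point is that of an equilibrium ferromagnet with uniaxial dipolar forces \cite{SchmittmannZia,Schmittmann,Praestgaard,BrezinZinnJustin}. Adachi \emph{et al.}\ \cite{Adachi} and Nakano and Adachi \cite{NakanoAdachi} found evidence that MIPS belongs to this dipolar class if self-propulsion is favored equally in both directions along an axis.

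A polar alignment field, such as a magnetic field acting on magnetotactic bacteria, favors only one direction. Its effect on noninteracting swimmers is known in detail \cite{TakatoriBrady,Kuznetsov}. Othman, Midya, Auth, and Gompper \cite{Othman} simulated interacting ABPs in such a field in two dimensions. They found stripes parallel to the field and a critical P\'eclet number that grows with the field strength. From an exponent $\beta\approx0.45$ with and without field, and from a collapse of the binodals, they concluded that the field does not change the universality class.

Here, we determine the class analytically and find that it is neither the field-free class nor one of the two anisotropic classes above. The particles carry a current, but this current is exactly linear in the density. The broken reflection symmetry then enters the critical theory through a single third-order derivative, which is absent from the theories of Refs.~\cite{SchmittmannZia,Schmittmann,Praestgaard,NakanoAdachi}. We show that it drives the system away from the dipolar fixed point to one that, to our knowledge, has not been described before. The conservation law is exact for the particle model. The statements on critical behavior are results of the $\epsilon$ expansion and rest on two assumptions stated below.

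Section~\ref{sec:model} derives the conservation law and the field theory. Section~\ref{sec:critical} treats the fixed points, the exponents, and weak fields. Section~\ref{sec:dynamics} discusses critical dynamics, and Sec.~\ref{sec:summary} collects the results and open questions. The two-loop integrals are analyzed in the appendices.

\section{Model and Methods}\label{sec:model}

\subsection{Particle model and conservation law}

We consider ABPs in a periodic box in $d$ dimensions,
\begin{equation}
\dot{\mathbf r}_i=v_0\mathbf e_i+\gamma_T^{-1}\sum_{j\ne i}\mathbf F_{ij}+\sqrt{2D_T}\,\bm\xi_i ,
\end{equation}
with unit white noises $\bm\xi_i$ and pair forces $\mathbf F_{ij}=-\mathbf F_{ji}$ of finite range. The orientations $\mathbf e_i$ diffuse independently on the unit sphere with generator
\begin{equation}
\mathcal L=D_R\left[\nabla_e^2+\tilde B\,(\nabla_e e_y)\cdot\nabla_e\right].
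\end{equation}
Their stationary weight is $\exp(\tilde Be_y)$, where $\tilde B$ is the dimensionless strength of a field along $y$. For $d=2$ and Weeks-Chandler-Andersen forces, this is the model of Ref.~\cite{Othman}.

The forces cancel in $\sum_i\dot{\mathbf r}_i$, and the orientations do not feel the positions. The mean velocity is therefore $v_d=v_0\overline{e_y}$ at every density and P\'eclet number, where the bar is the average with the stationary weight. In two dimensions, $v_d=v_0I_1(\tilde B)/I_0(\tilde B)$.

This identity has a local form. Let $\bm\chi(\mathbf e)$ be the zero-mean solution of $\mathcal L\bm\chi=\overline{\mathbf e}-\mathbf e$. It exists and is smooth, because $\mathcal L$ is elliptic on the sphere and the right-hand side has zero mean. We define shifted positions in the comoving frame,
\begin{equation}
\mathbf R_i=\mathbf r_i+v_0\bm\chi(\mathbf e_i)-v_dt\,\hat{\mathbf y}.
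\end{equation}
The shift is the active impulse of Fily \emph{et al.}\ \cite{Fily}, measured relative to the drift. By It\^o's formula, self-propulsion drops out of the deterministic motion,
\begin{equation}
d\mathbf R_i=\gamma_T^{-1}\sum_{j\neq i}\mathbf F_{ij}\,dt+d\mathbf W_i .
\end{equation}
The noise increments have zero mean and covariance $2\delta_{ij}m_{ab}(\mathbf e_i)\,dt$, with $m_{ab}=D_T\delta_{ab}+v_0^2D_R\nabla_e\chi_a\cdot\nabla_e\chi_b$.

We apply It\^o's formula to $n(\mathbf r)=\sum_i\delta(\mathbf r-\mathbf R_i)$ and write each difference $\delta(\mathbf r-\mathbf R_i)-\delta(\mathbf r-\mathbf R_j)$ as a line integral \cite{IrvingKirkwood}. With $\mathbf R_{ij}=\mathbf R_i-\mathbf R_j$, this gives
\begin{align}
\partial_tn&=\partial_a\partial_b\Pi_{ab}-\nabla\cdot\sum_i\delta(\mathbf r-\mathbf R_i)\dot{\mathbf W}_i,\label{eq:exact}\\
\Pi_{ab}&=\sum_im_{ab}(\mathbf e_i)\,\delta(\mathbf r-\mathbf R_i)\nonumber\\
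&\quad+\sum_{i<j}\frac{R_{ij,a}F_{ij,b}}{\gamma_T}\int_0^1\!ds\,\delta(\mathbf r-\mathbf R_j-s\mathbf R_{ij}).\nonumber
\end{align}
The tensor $\Pi$ is local because $\bm\chi$ is bounded. Thus the current is the divergence of a stress, as it is without field \cite{Solon}. In particular, bulk gas and bulk liquid both drift with velocity $v_d$. The velocity difference seen during coarsening in Ref.~\cite{Othman} must come from interfaces and gradients.

\subsection{Field theory}

We make two assumptions.
\begin{enumerate}
\item[(i)] The transition is continuous, and the density deviation $\psi$ is the only slow field. It obeys a local Langevin equation with a gradient expansion.
\item[(ii)] The collective diffusion coefficient $D_\perp$ across the field vanishes while the coefficient $D_\parallel$ along the field is still positive.
\end{enumerate}
For $\tilde B\ne0$, no symmetry makes both coefficients vanish together. The stripes parallel to the field in Ref.~\cite{Othman} indicate that $D_\perp$ vanishes first.

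Coarse graining preserves the double divergence in Eq.~(\ref{eq:exact}). In the response-field formalism \cite{Tauber}, consider a diagram with one external response leg. If this leg ends on a noise vertex, the diagram contains a closed response loop and vanishes by causality. Otherwise it ends on $\Pi$ and carries two external derivatives. Terms $\partial_y\psi^p$ are therefore never generated. They would also give uniform states a current in the comoving frame.

Let $\mathbf k$ and $q$ be the wave vectors across and along the field. At the critical point, assumption (ii) gives the Gaussian scaling $q\sim k^2$, $\partial_t\sim k^4$, and $\psi\sim k^{(d-1)/2}$. In $d=3$, the relevant and marginal contributions to $\partial_t\psi$ are those of order $k^5$ or lower. Particle conservation and transverse isotropy allow
\begin{equation*}
\partial_y\psi^p,\quad \nabla_\perp^2\psi^p\quad(p\le3),\quad
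\nabla_\perp^4\psi,\quad\partial_y^2\psi,\quad\partial_y\nabla_\perp^2\psi .
\end{equation*}
The first group is excluded. It contains $\partial_y\psi^2$, which defines the class of uniformly driven lattice gases. The term $\nabla_\perp^2\psi^2$ vanishes at the critical density. Longitudinal and multiplicative noise are irrelevant. Hence $d_c=3$, and the critical theory is
\begin{align}
\partial_t\psi&=\nabla_\perp^2\left(D_\perp\psi-\kappa\nabla_\perp^2\psi+\frac g6\psi^3\right)+D_\parallel\partial_y^2\psi\nonumber\\
&\quad+\lambda\,\partial_y\nabla_\perp^2\psi+\sqrt{2M}\,\nabla_\perp\cdot\bm\xi ,\label{eq:langevin}
\end{align}
with unit white noise $\bm\xi$ and $\kappa,g,M>0$. For $\lambda=0$, this is the theory of the randomly driven lattice gas. It obeys detailed balance with the dipolar Hamiltonian \cite{Schmittmann,Praestgaard}. The $\lambda$ term conserves the quadratic part of that Hamiltonian, but not the quartic part.

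No symmetry forbids $\lambda$, and it is present even for free particles. In two dimensions, their displacement cumulants are generated by the top eigenvalue of $\mathcal L+v_0\mathbf p\cdot\mathbf e$. To first order in $\tilde B$, this operator is similar to $D_R(\partial_\theta^2+\mathbf H\cdot\mathbf e)$, where $\theta$ is the orientation angle and $\mathbf H=v_0\mathbf p/D_R+\tilde B\hat{\mathbf y}/2$. The Mathieu eigenvalue is $D_R(H^2/2-7H^4/32+\dots)$ \cite{DLMF}. Its part cubic in $\mathbf p\to-\nabla$ gives
\begin{equation}
\lambda_{\rm free}=\frac{7v_0^3}{16D_R^2}\,\tilde B+O(\tilde B^3).
\end{equation}

Equation~(\ref{eq:langevin}) has two dimensionless couplings,
\begin{equation}
u=\frac{gM\Lambda^{-\epsilon}}{8\pi\kappa^{3/2}D_\parallel^{1/2}},\qquad
w=\frac{\lambda}{\sqrt{\kappa D_\parallel}},
\end{equation}
where $\epsilon=3-d$ and $\Lambda$ is the transverse cutoff. We expand in $u$ and keep $w$ arbitrary, using units with $\kappa=D_\parallel=M=1$.

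\section{Fixed points and critical behavior}\label{sec:critical}

\subsection{Flow equations}

At $D_\perp=0$, a mode of the linear theory decays with the complex rate $k^4+q^2+iwqk^2$. Its equal-time correlation is $S=k^2/(k^4+q^2)$.

At one loop, the two lines of a bubble carry opposite wave vectors, so that their dispersive phases cancel. The bubble keeps its equilibrium value $\int S^2=l/8\pi$ for a momentum shell of logarithmic width $l$. Therefore
\begin{equation}
\frac{du}{dl}=\epsilon u-\frac32u^2,\qquad
\frac{dD_\perp}{dl}=\left(2-\frac u2\right)D_\perp ,\label{eq:oneloop}
\end{equation}
with the stable fixed point $u^*=2\epsilon/3$.

The coefficients $\kappa$ and $\lambda$ are first renormalized by the two-loop sunset diagram, which has one response line and two correlation lines. We label the lines by $j=1,2,3$, with $\sum_j\mathbf k_j=\mathbf k$ and $\sum_jq_j=q$, and define
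\begin{gather}
x_j=k_j^2,\qquad\Gamma_j=x_j^2+q_j^2,\qquad S_j=x_j/\Gamma_j,\nonumber\\
X=\sum_jx_j,\qquad\Gamma=\sum_j\Gamma_j,\qquad\Omega=\sum_jx_jq_j .
\end{gather}
At zero external frequency, the diagram adds $-(g^2/2)k^2\int x_1S_2S_3/(\Gamma+iw\Omega)$ to the decay rate. Using $x_1=\Gamma_1S_1$ and symmetrizing, we write this as $-(g^2/6)k^2I$, where
\begin{align}
I&=\int\frac{d^2k_1\,d^2k_2}{(2\pi)^4}\,F,\nonumber\\
F&=\int\frac{dq_1\,dq_2}{(2\pi)^2}\,\frac{S_1S_2S_3\,\Gamma}{\Gamma+iw\Omega}
=f-iwq\,h+O(q^2).\label{eq:F}
\end{align}
The functions $f$ and $h$ are real and even in $w$. They are homogeneous in the $x_j$, of degrees $-1$ and $-2$.

For $\mathbf k=0$, the vectors $\mathbf k_j$ form a triangle. Let $\langle\cdots\rangle$ be the average over its shape induced by $d^2k_1d^2k_2$. The distribution of the size is $X\,dX/48\pi^2$, so a function $G$ of degree $-2$ integrates to $l\langle X^2G\rangle/24\pi^2$. We route $\mathbf k$ through line 3 and use $\frac14\nabla_{k_j}^2=\mathcal D_j\equiv\partial_{x_j}x_j\partial_{x_j}$. The logarithmic part of $I$ is then $-l\,(ak^2+iwbq)/288\pi^2$, with
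\begin{equation}
a(w)=-12\langle X^2\mathcal D_3f\rangle,\qquad b(w)=12\langle X^2h\rangle .\label{eq:ab}
\end{equation}
Thus $\kappa$ grows at the rate $\eta=u^2a/27$, and $\lambda$ grows at the rate $u^2b/27$. Every loop correction to the decay rate carries a factor $k^2$, so $D_\parallel$ is not renormalized. We obtain
\begin{equation}
\frac{dw}{dl}=\frac{u^2}{27}\,w\,\Theta(w),\qquad\Theta(w)=b(w)-\frac{a(w)}2 .\label{eq:flow}
\end{equation}

The functions $a$ and $b$ are even and analytic for real $w$. Appendices~\ref{app:bounds} and \ref{app:large} establish the following properties:
\begin{gather}
a(0)=1,\qquad \tfrac43\le b(0)\le3,\label{eq:P1}\\
0<b(w)<b(0)\quad\text{for }w\neq0,\label{eq:P2}\\
a(w)\simeq\frac{27}{\sqrt{2w}},\quad b(w)=O(w^{-1})\quad\text{for }w\to\infty.\label{eq:P3}
\end{gather}
For $w=0$, they give $\eta=4\epsilon^2/243$. This is the known dipolar value \cite{BrezinZinnJustin,Praestgaard} and checks the normalization.

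\subsection{The dispersive fixed point}

Equations~(\ref{eq:flow}) and (\ref{eq:P1}) show that the dipolar fixed point $w=0$ is \emph{unstable}. A small dispersion grows as $e^{y_wl}$, with
\begin{equation}
y_w=\frac{4\epsilon^2}{243}\left[b(0)-\frac12\right],\qquad
\frac{10\epsilon^2}{729}\le y_w\le\frac{10\epsilon^2}{243}.\label{eq:yw}
\end{equation}
This contrasts with driven condensates, where dispersion fades at the critical point and equilibrium is restored \cite{TauberDiehl}.

The growth does not continue indefinitely, because Eq.~(\ref{eq:P3}) makes $\Theta$ negative for large $w$. The analytic function $\Theta$ therefore has a finite, nonempty set of positive zeros. Every trajectory with $w\neq0$ converges to one of them or to its mirror image. At one zero at least, $\Theta$ changes from positive to negative, so that this zero is infrared stable. For small $\epsilon$, higher-order terms cannot remove a change of sign.

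This is our main result. The critical point of ABPs in an alignment field is governed by a fixed point with
\begin{equation}
u^*=\frac{2\epsilon}3,\qquad0<|w^*|<\infty,\qquad a(w^*)=2b(w^*).
\end{equation}
By Eqs.~(\ref{eq:P1}) and (\ref{eq:P2}), its anomalous dimension at order $\epsilon^2$ satisfies
\begin{equation}
\eta=\frac{8}{243}\,b(w^*)\,\epsilon^2,\qquad0<\eta<\frac{8}{81}\,\epsilon^2 .\label{eq:eta}
\end{equation}
We have not evaluated $w^*$ numerically or shown that the positive zero is unique. Nor have we excluded the accident $b(w^*)=1/2$, for which $\eta$ would equal the dipolar value at this order. The stable fixed point is distinct from the dipolar one in any case. It lacks the symmetry $y\to-y$, and it has one relevant perturbation fewer.

\subsection{Critical exponents}

The terms $\partial_t\psi$ and $D_\parallel\partial_y^2\psi$ receive no counterterms at any order. The same holds for the noise, whose loop corrections carry a factor $k^4$. The argument given for $\lambda=0$ in Ref.~\cite{Praestgaard} therefore applies to all $w$.

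Balancing $\partial_t\sim q^2\sim k^{4-\eta}$ gives the dynamic exponent $z=4-\eta$ and the scaling $q\sim k^{z/2}$. Balancing $\partial_t\psi$ against the noise gives $\psi^2\sim k^{d+1-z/2}$. Let $\tau$ be the distance from the critical point, with correlation lengths $\xi_{\perp,\parallel}\sim|\tau|^{-\nu_{\perp,\parallel}}$ and $\phi_{\rm liq}-\phi_{\rm gas}\sim|\tau|^\beta$ for the coexisting packing fractions. Then, to all orders in $\epsilon$,
\begin{equation}
\frac{\nu_\parallel}{\nu_\perp}=2-\frac\eta2,\qquad
2\beta+\nu_\parallel=(d+1)\,\nu_\perp .\label{eq:relations}
\end{equation}
Equation~(\ref{eq:oneloop}) gives the first-order values
\begin{equation}
\nu_\perp=\frac12+\frac\epsilon{12},\qquad\nu_\parallel=1+\frac\epsilon6,\qquad\beta=\frac12-\frac\epsilon6 ,
\end{equation}
which are shared with the dipolar fixed point. In two dimensions, they extrapolate to $\nu_\perp\approx0.58$, $\nu_\parallel\approx1.17$, and $\beta\approx0.33$.

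Without field, $\nu_\parallel=\nu_\perp$ by symmetry. The field thus changes the class whatever the field-free exponents are. The value $\beta\approx0.45$ of Ref.~\cite{Othman} was fitted for $0.3<\tau<0.7$ and need not be asymptotic. The cumulant analysis there used square boxes, whereas Eq.~(\ref{eq:relations}) calls for boxes with $L_\parallel\propto L_\perp^{2-\eta/2}$.

In three dimensions, no extrapolation is needed. Here $u\simeq2/(3l)$, so that $\int u^2dl$ converges and $w$ tends to a nonuniversal constant. Since $D_\perp e^{-2l}\sim\tau l^{-1/3}$ and $\psi^2\sim|D_\perp|e^{-2l}/u$, the binodal has the Larkin-Khmel'nitskii form \cite{Larkin}, $\phi_{\rm liq}-\phi_{\rm gas}\sim|\tau|^{1/2}\,|\ln|\tau||^{1/3}$.

\subsection{Weak fields}

In this subsection only, we assume that the field-free critical point is that of model B \cite{HohenbergHalperin}. Its Ising exponents are $\nu_I$ and $\eta_I\simeq(4-d)^2/54$.

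At first order in $\tilde B$, the leading perturbation allowed by Eq.~(\ref{eq:exact}) is $\lambda\,\partial_y\nabla^2\psi$. Appendix~\ref{app:weak} shows that $\lambda$ grows at the rate $\sqrt3\ln(2+\sqrt3)\,\eta_I$. Comparing with the decay rate $k^{4-\eta_I}$, we find that the field is relevant, with eigenvalue
\begin{equation}
y_B=1+\left[\sqrt3\ln(2+\sqrt3)-1\right]\frac{(4-d)^2}{54}+\dots\label{eq:yB}
\end{equation}
At second order in $\tilde B$, the diffusion coefficient becomes anisotropic. This term is not renormalized and has eigenvalue $2-\eta_I<2y_B$, so it is subleading.

Ising behavior therefore ends at $|\tau|\sim|\tilde B|^{1/(\nu_Iy_B)}$. By standard crossover scaling, the same power governs the singular shift of the critical P\'eclet number ${\rm Pe_{cr}}$. For $d=2$ and $\nu_I=1$, the truncated series gives a power of about $0.9$. This is consistent with the large linear term in the fit ${\rm Pe_{cr}}=32.23+19.09\,\tilde B+3.42\,\tilde B^2$ of Ref.~\cite{Othman}. An analytic dependence could not produce such a term, because ${\rm Pe_{cr}}$ is even in $\tilde B$.

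\section{Critical dynamics}\label{sec:dynamics}

In the comoving frame, the intermediate scattering function at the critical point has the scaling form
\begin{equation}
C(\mathbf k,q,t)=k^{-2+\eta}\,\hat C\!\left(q/k^{z/2},\,tk^z\right).
\end{equation}
After a quench to the critical point, the correlation lengths grow as
\begin{equation}
\ell_\parallel\sim t^{1/2},\qquad\ell_\perp\sim t^{1/(4-\eta)} ,
\end{equation}
where the first exponent holds to all orders. The growth laws $t^{2/3}$ and $t^{1/3}$ of Ref.~\cite{Othman} have nearly the same ratio of exponents. They concern deep quenches, which our calculation does not describe.

The phase of $C$ distinguishes the new fixed point from the dipolar one, where $\hat C$ is real. To leading order in $\epsilon$,
\begin{equation}
\hat C(Q,T)=\frac{\exp[-(1+Q^2+iw^*Q)\,T]}{1+Q^2}.
\end{equation}
Critical fluctuations thus propagate relative to the mean drift, with a velocity proportional to $k^{2-\eta/2}$. The ratio of frequency to damping has the universal maximum $|w^*|/2$ at $|Q|=1$. Because the drift $v_d$ is known exactly, it can be subtracted without a fit.

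The flow of $w$ is slow, as Eq.~(\ref{eq:yw}) shows. Systems of accessible size should therefore display an effective, field-dependent value of $w$, and static exponents close to the dipolar ones. The change of $\nu_\parallel/\nu_\perp$ from one to about two is much easier to detect.

\section{Summary and Conclusions}\label{sec:summary}

We have derived the critical theory of ABPs in a homogeneous alignment field. An exact conservation law removes the nonlinear current of uniformly driven systems and leaves one marginal term that breaks reflection symmetry. Below three dimensions, this term is relevant at the dipolar fixed point. It saturates at a finite value, which defines a new nonequilibrium universality class. Contrary to the conclusion of Ref.~\cite{Othman}, the critical system in the comoving frame is not equivalent to a field-free one.

These results hold under assumptions (i) and (ii) and are controlled for small $\epsilon$. Their application to two dimensions is an extrapolation. The value of $w^*$, its uniqueness, and the $\epsilon^2$ terms of $\nu_\perp$ and $\beta$ remain to be computed. Equations~(\ref{eq:F}) and (\ref{eq:ab}) reduce the first two questions to quadratures.

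The conservation law requires reciprocal forces, a constant mobility, and no torques between the particles. Lattice exclusion, quorum sensing, and mutual alignment generically make the drift depend on the density. Models with these ingredients should cross over to the uniformly driven class, so that an alignment field can separate models that behave alike without it.

\appendix

\section{Bounds on the two-loop integrals}\label{app:bounds}

We write $S_j=x_j\int_0^\infty ds_j\,e^{-s_j\Gamma_j}$ and set $t=\min_js_j$. The minimum of independent exponential variables with rates $\Gamma_j$ is exponential with rate $\Gamma$. Hence
\begin{equation*}
\frac{S_1S_2S_3\Gamma}{\Gamma+iw\Omega}=x_1x_2x_3\int d^3s\;e^{-\sum_js_j\Gamma_j-iwt\Omega}.
\end{equation*}
The integrals over the $q_j$ are now Gaussian. We define $\sigma_j=1/s_j$, $U=\sum_j\sigma_j$, $\bar x=\sum_j\sigma_jx_j/U$, and $V=\sum_j\sigma_j(x_j-\bar x)^2$. Let $E$ be the average with the normalized weight $\prod_jx_j(\pi s_j)^{-1/2}e^{-s_jx_j^2}$. Then
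\begin{align}
F&=\tfrac{\sqrt\pi}4\,E\!\left[U^{-1/2}e^{-q^2/U-iwt\bar xq-w^2t^2V/4}\right],\nonumber\\
h&=\tfrac{\sqrt\pi}4\,E\!\left[U^{-1/2}\,t\bar x\,e^{-w^2t^2V/4}\right].\label{eq:h}
\end{align}
The last expression is positive and decreases with $|w|$, strictly so unless all $x_j$ are equal. This proves Eq.~(\ref{eq:P2}).

For $\alpha>0$, we have $E[e^{-\alpha\sigma_j}]=e^{-2x_j\sqrt\alpha}$. It follows that $E[e^{-\alpha U}]=e^{-2X\sqrt\alpha}$ and $E[\sigma_je^{-\alpha U}]=x_j\alpha^{-1/2}e^{-2X\sqrt\alpha}$. Integration against powers of $\alpha$ gives
\begin{equation}
E[U^{-1/2}]=\frac1{\sqrt\pi X},\qquad E[\sigma_jU^{-5/2}]=\frac{x_j}{\sqrt\pi X^4}.\label{eq:moments}
\end{equation}
At $w=0$, we therefore have $f=1/(4X)$. Since $\langle x_3/X\rangle=1/3$, Eq.~(\ref{eq:ab}) yields $a(0)=-12(-\frac14+\frac16)=1$.

The inequalities $t\ge1/U$ and $t\sigma_j\le1$ imply
\begin{equation*}
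\sum_j\frac{\sigma_jx_j}{U^2}\le t\bar x\le\frac XU .
\end{equation*}
With Eqs.~(\ref{eq:h}) and (\ref{eq:moments}), we obtain at $w=0$
\begin{equation}
\frac{\sum_jx_j^2}{4X^4}\le h\le\frac1{4X^2}.
\end{equation}
Shape averages can be computed with the Gaussian weight $e^{-X}$, under which size and shape are independent. Each $x_j$ is then exponential with mean $2/3$, and $X^2$ has mean $6$. Thus $\langle\sum_jx_j^2/X^2\rangle=(8/3)/6=4/9$, and $4/3\le b(0)\le3$.

\section{Strong dispersion}\label{app:large}

We fix the size of the triangle and take $w\ge1$. The symbols $C$ and $c$ denote positive constants independent of $w$. The integrand of Eq.~(\ref{eq:F}) is
\begin{equation*}
\frac{x_1S_2S_3+x_2S_3S_1+x_3S_1S_2}{\mathcal N},\qquad\mathcal N=\Gamma+iw\Omega .
\end{equation*}
Shapes are parametrized by
\begin{equation}
x_j=R\,[1+r\cos(\vartheta+2\pi j/3)],\qquad0\le r\le1,\label{eq:shape}
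\end{equation}
with measure proportional to $r\,dr\,d\vartheta/\sqrt{1-r^2}$.

A smooth partition of unity, homogeneous of degree zero, splits $f$ into a center (small $r$), three corners (one small $x_j$), and a remainder. In each piece, $\mathcal D_3$ may be replaced by any $\mathcal D_j$, because the difference is a total derivative in the loop momenta. Derivatives of the partition functions are supported away from $r=0$ and $x_j=0$, and we count them with the remainder.

\emph{Center.} Away from the corners, we shift $q_j\to q_j-icn_j$, where $(n_j)$ is the unit vector along $(x_j-X/3)$. The shift preserves $\sum_jq_j$ and crosses no pole for small $c$. With $|\mathbf q|^2=\sum_j({\rm Re}\,q_j)^2$, it gives
\begin{equation}
{\rm Re}\,\mathcal N\ge c\,(1+|\mathbf q|^2+wr).\label{eq:N}
\end{equation}
Hence both $f$ and $h=(i/w)\partial_qF$ are bounded by $C/(1+wr)$, and their shape integrals are $O(w^{-1})$. The measure is smooth in the center, so $\mathcal D_3$ can be moved onto it by partial integration. The center thus contributes $O(w^{-1})$ to $a$.

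\emph{Remainder.} Here $r\ge c$, and a first derivative of $\mathcal N$ with respect to an $x_j$ is at most $Cw(1+|\mathbf q|)$. Up to $O(w^{-1})$, the first and second derivatives of $f$ are bounded by sums of integrals
\begin{equation*}
C\int_{|q_j|\le|q_i|}\frac{dq_i\,dq_j}{(1+q_i^2)(1+q_j^2)}\,\frac{w^2(1+|\mathbf q|^2)}{|\mathcal N|^3}
\end{equation*}
over the real parts of $q_i$ and $q_j$. With $q_i=\sqrt w\,s$, each is at most
\begin{equation*}
Cw^{-1/2}\int\frac{dq_j}{1+q_j^2}\int ds\,\left|\frac w{\mathcal N}\right|^3 .
\end{equation*}
By Eq.~(\ref{eq:N}), $|w/\mathcal N|\le C/(1+s^2)$. If the three $x_j$ are distinct and $s\neq0$, then $|{\rm Im}\,\mathcal N|/w$ diverges as $w\to\infty$. Dominated convergence, applied also to the shape integral, shows that the remainder contributes $o(w^{-1/2})$ to $a$.

\emph{Corners.} Let $x_3$ be small. We set $x=(x_1+x_2)/2$, $\delta=x_1-x_2$, and $q_{1,2}=\pm p-q_3/2$, so that $\Omega=\delta p-(x-x_3)q_3$. We move the $q_3$ contour to ${\rm Im}\,q_3=x/2$. On the new contour, Eq.~(\ref{eq:N}) holds with $r$ of order one, and $S_3$ is smooth in $x_3$. This integral therefore obeys the estimates of the remainder.

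The only pole crossed is $q_3=ix_3$. It contributes
\begin{equation}
\Phi=\frac12\int\frac{dp}{2\pi}\,\frac{x_1S_2+x_2S_1}{\Gamma_1+\Gamma_2+\mu+i\zeta p}
\end{equation}
to $f$, with $\mu=wx_3(x-x_3)$, $\zeta=w\delta$, and $q_{1,2}=\pm p-ix_3/2$. A further shift $p\to p-ic\,{\rm sgn}\,\zeta$ gives, with $x_3$, $\mu$, and $\zeta$ treated as independent,
\begin{equation}
|\partial_{x_3}^m\partial_\mu^n\Phi|\le C\,(1+\mu+|\zeta|)^{-n-1}.\label{eq:Phibound}
\end{equation}
The chain rule then yields
\begin{equation}
\mathcal D_3\Phi=wx\,\partial_\mu(\mu\,\partial_\mu\Phi)+O\!\left(\frac1{1+\mu+|\zeta|}\right).\label{eq:chain}
\end{equation}
The error term integrates to $O(w^{-1})$, because $\int d^2k_3/(x_3+|\delta|)$ converges. The pole contribution to $h$ has the same bound as this error term. Altogether, $b=O(w^{-1})$.

For the leading term, we fix $|\mathbf k_1-\mathbf k_2|=2$. The integral over $(\mathbf k_1-\mathbf k_2)/2$ gives $l/2\pi$, and $d^2k_3=dx_3\,d\delta/\sqrt{4x_3-\delta^2}$. By Eq.~(\ref{eq:Phibound}), the region $\delta^2>x_3$ contributes $O(w^{-1}\ln w)$. In the rest of the corner, Eq.~(\ref{eq:Phibound}) permits the limit $w\to\infty$ at fixed $\mu$ and $\zeta$. The measure becomes $w^{-3/2}d\mu\,d\zeta/(2\sqrt\mu)$, and $\Phi$ tends to
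\begin{equation*}
\Phi_0=\int\frac{dp}{2\pi}\,\frac1{(1+p^2)(2+2p^2+\mu+i\zeta p)} .
\end{equation*}
We write the squared denominator in $\partial_\mu\Phi_0$ as $\int_0^\infty ds\,s\,e^{-s(2+2p^2+\mu+i\zeta p)}$. The $\zeta$ integral then gives $2\pi\delta(p)/s$, so that $\int d\zeta\,\partial_\mu\Phi_0=-1/(2+\mu)$ and
\begin{equation*}
-\int d\zeta\,\partial_\mu(\mu\,\partial_\mu\Phi_0)=\frac2{(2+\mu)^2}.
\end{equation*}
The three corners add up to
\begin{equation}
a\simeq\frac{3\cdot288\pi^2}{(2\pi)^3\sqrt w}\int_0^\infty\frac{d\mu}{\sqrt\mu\,(2+\mu)^2}=\frac{27}{\sqrt{2w}},
\end{equation}
which completes the derivation of Eq.~(\ref{eq:P3}).

At fixed $w\ge0$, the same decomposition shows that $f$ and $h$ are smooth up to the corners. The denominators stay bounded away from zero when $w$ has a small imaginary part. Hence $a$ and $b$ are finite and analytic in $w$.

\section{Dispersion at the Ising fixed point}\label{app:weak}

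For model B in four dimensions, the $\mathbf k_j$ are the full wave vectors. The sunset diagram keeps the form of Sec.~\ref{sec:critical}, with $S_j=1/x_j$, $\Gamma=\sum_jx_j^2$, and $\Omega=P_y$, where $\mathbf P=\sum_jx_j\mathbf k_j$. We define $e_2=\sum_{i<j}x_ix_j$, $e_3=x_1x_2x_3$, and $\Delta=4e_2-X^2$.

At $\lambda=0$, the logarithmic part of $I$ is $-k^2l/(4\pi)^4$. The term linear in $\lambda$ is $-i\lambda\int P_y/(e_3\Gamma)$. By isotropy, its logarithmic part is $-i\lambda k_y/4$ times the integral of the divergence of $\mathbf P/(e_3\Gamma)$ with respect to $\mathbf k$. If $\mathbf k$ is shared equally among the three lines, this divergence is
\begin{equation*}
\frac1{3e_3\Gamma}\Big[6X-2\mathbf P\cdot\sum_j\frac{\mathbf k_j}{x_j}-\frac{4P^2}\Gamma\Big].
\end{equation*}
From $2\mathbf k_1\cdot\mathbf k_2=x_3-x_1-x_2$ and its permutations,
\begin{equation*}
P^2=9e_3-X\Delta,\qquad2\mathbf P\cdot\sum_j\frac{\mathbf k_j}{x_j}=\frac{e_2\Delta}{e_3}-3X .
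\end{equation*}

We use Eq.~(\ref{eq:shape}) with $n^2=1-r^2$. The loop measure is proportional to $\sqrt\Delta\,d^3x$. Normalized by $\int e^{-X}=(4\pi)^{-4}/9$, it equals $\frac92(4\pi)^{-4}R^3dR\,n^2dn\,d\vartheta/2\pi$, and $\int dR/R=2l$. At $R=1$,
\begin{gather*}
\Delta=3n^2,\qquad e_2=\tfrac34(3+n^2),\qquad\Gamma=\tfrac32(3-n^2),\\
e_3=\tfrac14(1+3n^2+r^3\cos3\vartheta).
\end{gather*}
The $\vartheta$ averages of $e_3^{-1}$ and $e_3^{-2}$ are $4/[n(3+n^2)]$ and $16(1+3n^2)/[n(3+n^2)]^3$. The growth rate $\eta_\lambda$ of $\lambda$ is therefore given by
\begin{align}
\frac{\eta_\lambda}{\eta_I}=\frac12\int_0^1\!dn\,\bigg[&\frac{108n}{9-n^4}-\frac{36n(1+3n^2)}{(3+n^2)^2(3-n^2)}\nonumber\\
&-\frac{24n^2}{(3-n^2)^2}+\frac{96n^3}{(3+n^2)(3-n^2)^2}\bigg].
\end{align}
The four terms integrate to $9\ln2$, $2-5\ln2$, $2\sqrt3\ln(2+\sqrt3)-6$, and $4-4\ln2$. Hence $\eta_\lambda/\eta_I=\sqrt3\ln(2+\sqrt3)$, and $y_B=1+\eta_\lambda-\eta_I$ is Eq.~(\ref{eq:yB}).

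\end{document}
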